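\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}_{\mathrm{aux}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{A Voronovskaya Theorem for Quantum Neural Network Operators with Non-Commuting Auxiliary Operators}
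\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic expansion of arbitrary order for quantum neural network operators whose auxiliary operators need not commute. It holds for every tuple of bounded self-adjoint operators, on a Hilbert space of any dimension. For a target $F$ of H\"older class $\cC^{m,\gamma}$ the remainder satisfies
\[
\norm{R_{m,n}(F)}\le C_{d,m}\,[F]_{m,\gamma}\,\eps^{m+\gamma}
\]
in operator norm or diamond norm. Here $d$ is the length of the tuple, and $\eps$ is an explicit function of the mesh, the bandwidth and finitely many iterated commutators. For commuting operators and bandwidth $\log n$, the remainder has the sharp order $n^{-(m+\gamma)}$. This removes the commutativity assumption and the factor $(\log n)^{3m/2}$ from a recent theorem of Santos and Andrade, whose statement we also correct. When the $r$-fold commutators have size $\hbar^r$, we compute the leading error of the operator averaged over lattice shifts. It has order $\hbar$ and consists of a Laplacian, squared commutators and double commutators. No positive kernel has smaller order than the commutators. As an application we obtain a Voronovskaya formula for a quantum channel acting on many copies of a state.

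\smallskip\noindent
\emph{Keywords:} Voronovskaya theorem. Quantum channels. Almost commuting operators. Weyl calculus.
\end{abstract}

\section{Introduction}

Voronovskaya's theorem of 1932 states that the Bernstein polynomials of a $C^2$ function satisfy $n(B_nf-f)(x)\to x(1-x)f''(x)/2$ \cite{Vor}. Neural network operators with sigmoidal activation obey similar formulas, whose coefficients are discrete moments of the kernel \cite{Ana,CoVi}. The proofs apply Taylor's formula at the point of evaluation. When the input is a tuple of non-commuting operators, there is no such point.

Santos \cite{San} and Santos and Andrade \cite{SA} studied quantum neural network operators (QNNOs), in which a hyperbolic tangent kernel is evaluated at auxiliary operators $X_1,\dots,X_d$. Theorem 3.6 of \cite{SA} asserts an expansion with remainder $O(n^{-(m+\gamma)}(\log n)^{3m/2})$ for commuting $X_j$, finite-dimensional spaces and strictly positive states. The removal of these three restrictions is left open there. That theorem also needs correction: we show in Section~\ref{sec:simplex} that it fails for the identity channel, even after the kernel is normalized. We use none of its conclusions.

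We extend the kernel to arbitrary tuples $X$ by applying its square roots in succession. Our main result, Theorem~\ref{thm:main}, is
\begin{equation}\label{eq:intro}
\Psi_n(F)=\sum_{|\alpha|\le m}\frac{1}{\alpha!}\,(\partial^\alpha F)_\eps(X)\,M_\alpha+R_{m,n}(F),
\qquad \norm{R_{m,n}(F)}\le C_{d,m}[F]_{m,\gamma}\,\eps^{m+\gamma}.
\end{equation}
Here $G_\eps(X)$ is the Weyl functional calculus \cite{And}, cut off at frequency $1/\eps$. The $M_\alpha$ are operator-valued central moments, of norm $O(\eps^{|\alpha|})$. The constant is independent of the tuple, the Hilbert spaces, the mesh and the bandwidth. Theorem~\ref{thm:vor} identifies the commutator terms in the leading error.

The closest earlier work on general tuples is that of Hastings \cite{Has}. He used sequential kernels of this kind, with other window functions, to measure almost commuting matrices jointly, and he bounded the mean square error. Lin \cite{Lin} studies related approximate measurements. Charles and Polterovich \cite{ChPo} prove sharp remainder bounds for Berezin--Toeplitz quantization, where a symplectic manifold is given in advance. We know of no earlier expansion of arbitrary order with a H\"older remainder for general non-commuting tuples.

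The proof borrows two ideas from pseudodifferential operators. One is to measure smoothness by iterated commutators \cite{Bea}. The other is to prove a Calder\'on--Vaillancourt bound \cite{CaVa} by Plancherel's identity, as Hwang did \cite{Hwa}. Double commutators are a familiar description of the disturbance caused by weak measurements \cite{CaMi}, and our saturation bound is a consequence of the joint measurement inequality in \cite{Jan}.

\section{Mathematical framework}

\subsection{Quantum channels and smoothness}

We write $\cB(\cH)$ for the bounded operators on $\cH$ and $\cD(\cH)$ for the density operators. On $\R^d$ we use the norm $|x|=\sum_j|x_j|$, and on $\cD(\cH)$ the trace norm. A channel is linear, so its higher derivatives in the state vanish. We therefore allow nonlinear targets, such as maps from states to states and families of channels depending on a parameter.

\begin{definition}[H\"older space]
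Let $\Omega$ be $\R^d$ or $\cD(\cH)$ with $\dim\cH<\infty$, and let $E$ be a Banach space. Let $m\ge0$ be an integer, $0<\gamma\le1$ and $s=m+\gamma$. The space $\cC^{m,\gamma}(\Omega;E)$ consists of the $C^m$ maps $F:\Omega\to E$ with
\[
[F]_{m,\gamma}=\sup_{x\ne y}\frac{\norm{D^mF(x)-D^mF(y)}}{|x-y|^\gamma}<\infty .
\]
We also put $\norm{F}_{m,\gamma}=[F]_{m,\gamma}+\sum_{j\le m}\sup\norm{D^jF}$, which may be infinite.
\end{definition}

Taylor's formula with integral remainder gives
\begin{equation}\label{eq:taylor}
\Bigl\lVert F(y)-\sum_{j=0}^m\frac1{j!}D^jF(x)[(y-x)^{\otimes j}]\Bigr\rVert
\le\frac{\Gamma(\gamma+1)}{\Gamma(s+1)}\,[F]_{m,\gamma}\,|y-x|^{s}.
\end{equation}

\subsection{Quantum neural network operators}

For a bandwidth $\lambda>0$, the density defined in \cite{SA} is
\begin{equation}\label{eq:phi}
\phi(t)=\frac{\tanh\lambda(t+1)-\tanh\lambda(t-1)}4
=\frac{\sinh2\lambda}{4\cosh\lambda(t+1)\cosh\lambda(t-1)}
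=\frac{\sinh2\lambda}{2(\cosh2\lambda t+\cosh2\lambda)} .
\end{equation}
It is even, decreasing on $[0,\infty)$, and satisfies $0<\phi\le1/2$. The first formula telescopes to $\sum_{k\in\Z}\phi(t-k)=1$. Put $\psi=\sqrt\phi$.

Let $X=(X_1,\dots,X_d)$ be bounded self-adjoint operators on a Hilbert space $\Ha$. They need not commute. Let $n>0$ be real.

\begin{definition}[QNNO]
For $k\in\Z^d$ put
\[
S_k=\psi(nX_d-k_d)\cdots\psi(nX_1-k_1),\qquad Z_k=S_k^*S_k .
\]
For a Hilbert space $\cK$ and $F:\R^d\to\cB(\cK)$ of polynomial growth, put
\begin{equation}\label{eq:qnno}
\Psi_n(F)=\sum_{k\in\Z^d}F(k/n)\otimes Z_k .
\end{equation}
\end{definition}

The series converges in norm, since $\norm{Z_k}$ decays exponentially. Summing first over $k_d$, then over $k_{d-1}$, and so on, gives $\sum_kZ_k=I$. Thus $u\mapsto(S_ku)_k$ is an isometry, and
\begin{equation}\label{eq:contr}
\norm{\Psi_n(F)}\le\norm F_\infty .
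\end{equation}
For commuting $X_j$ we recover the kernel $Z_k=\prod_j\phi(nX_j-k_j)$ of \cite{SA}. The sum in \cite{SA} is restricted to a discrete simplex, and we treat that version in Section~\ref{sec:simplex}.

\begin{definition}[Resolution scale]
Write $\ad_jT=X_jT-TX_j$ and
\[
\delta_r=\max_{j_0,\dots,j_r}\norm{\ad_{j_r}\cdots\ad_{j_1}X_{j_0}} .
\]
For an integer $L\ge1$ put
\begin{equation}\label{eq:eps}
\eps_L=\max\Bigl\{\frac1n,\ \frac1{n\lambda},\ \max_{1\le r\le L}(n\lambda\delta_r)^{1/r}\Bigr\}.
\end{equation}
\end{definition}

The first two entries measure the width of the kernel. The third measures how much a factor $\psi(nX_j-k_j)$ disturbs the other operators.

\section{The non-commutative Voronovskaya theorem}

Fix an even smooth function $\chi:\R^d\to[0,1]$, supported in $[-1,1]^d$ and equal to $1$ on $[-1/2,1/2]^d$. Constants may depend on this choice.

\begin{definition}[Functional calculus and moments]
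For $\eps>0$ and continuous $G$ of polynomial growth, put
\[
G_\eps(X)=\int_{\R^d}G(y)\otimes\kappa_\eps(y)\,dy,\qquad
\kappa_\eps(y)=\frac1{(2\pi)^d}\int\chi(\eps\xi)\,e^{i\xi\cdot(X-y)}\,d\xi .
\]
The \emph{central moments} of the kernel are
\[
M_\alpha=\sum_{k\in\Z^d}(k/n-X)^\alpha_{\mathrm{sym}}\,Z_k ,
\]
where ``sym'' denotes the average over all orderings of the factors.
\end{definition}

The kernel $\kappa_\eps$ is a Schwartz function. If $G$ is a polynomial, then $G_\eps(X)$ is the symmetrized polynomial in $X$, for every $\eps$. The moments do not depend on $\eps$. For small $z\in\mathbb C^d$ their generating function is
\begin{equation}\label{eq:gen}
A(z):=e^{-z\cdot X}\Psi_n(e^{z\cdot x})=\sum_ke^{z\cdot(k/n-X)}Z_k=\sum_\alpha\frac{z^\alpha}{\alpha!}M_\alpha .
\end{equation}
In particular $M_0=I$.

\begin{lemma}[Bounds on the density]\label{lem:phi}
Let $b=\min\{1,\lambda\}$. For all real $t$,
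\begin{equation}\label{eq:expmom}
\sum_{k\in\Z}e^{b|k-t|}\phi(t-k)\le12 .
\end{equation}
The function $\psi$ extends holomorphically to the strip $|\operatorname{Im}|<\pi/(2\lambda)$, where
\begin{equation}\label{eq:strip}
|\psi(t+iu)|^2\le\phi(t)/\cos^2(\lambda u).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\lambda\ge1$. The terms with $|k-t|\le1$ contribute at most $e$. For $|u|>1$ we have $\phi(u)\le\frac12e^{-2(|u|-1)}$, so the other terms contribute at most $e/(1-e^{-1})$. The total is less than $8$.

Suppose $\lambda\le1$. Then $\phi(u)\le\sinh(2\lambda)e^{-2\lambda|u|}$, so the sum is at most $2\sinh(2\lambda)/(1-e^{-\lambda})$. This increases with $\lambda$ and is less than $12$ at $\lambda=1$.

Finally, $\phi$ has no zeros or poles in the strip. The bound \eqref{eq:strip} follows from the second formula in \eqref{eq:phi} and $|\cosh(x+iy)|\ge\cosh x\,|\cos y|$.
\end{proof}

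In the next definition and the three lemmas that follow it, we fix $L\ge d+1$ and assume $\eps_L\le1$. With $\theta=1/(n\lambda)$ this gives
\begin{equation}\label{eq:unit}
\theta\le1,\qquad 1/n\le\min\{1,\lambda\},\qquad\delta_r\le\theta\quad(1\le r\le L).
\end{equation}
We consider operators $\cG\otimes\Ha\to\cG'\otimes\Ha$, with $\cG,\cG'$ arbitrary Hilbert spaces and $X_j$ acting on the last factor. For $v\in\R^d$ write $\ad_v=\sum_jv_j\ad_j$.

\begin{definition}[Regular families]
Let $T(z)$ be a norm-smooth family of such operators, with $z\in\R^N$ and $N\le2d$. Let $\ell:\R^N\to\R^d$ be linear, and put
\[
\nabla_aT=\partial_aT-i(\ell(e_a)\cdot X)\,T\qquad(1\le a\le N).
\]
We call $T$ \emph{$r$-regular with charge $\ell$} if every composition of at most $r$ of the operations $\ad_j,\nabla_a$, applied to $T$, is bounded on each ball. The bounds may depend on $d$, $L$, the ball, an upper bound for $\norm\ell$, and fixed scalar cutoffs. They may not depend on $X$, $n$, $\lambda$ or the Hilbert spaces.
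\end{definition}

For charge zero, $\nabla_a$ is the ordinary derivative. Regularity is preserved by tensoring with an identity, and by averaging uniformly regular families of the same charge. A bounded linear substitution $z=\Lambda z'$ preserves it and changes the charge to $\ell\circ\Lambda$.

\begin{lemma}[Products and exponentials]\label{lem:rules}
\begin{enumerate}
\item[(a)] If $S,T$ are $r$-regular with charges $\ell,\ell'$, then $ST$ is $r$-regular with charge $\ell+\ell'$.
\item[(b)] The family $e^{i\ell(z)\cdot X}$ is $L$-regular with charge $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction on $r$ from
\[
\ad_j(ST)=(\ad_jS)T+S\ad_jT,\qquad
\nabla_a(ST)=(\nabla_aS)T+S\nabla_aT-i(\ad_{\ell'(e_a)}S)T .
\]
For (b), put $Y=\ell(z)\cdot X$. Duhamel's formula gives
\[
\ad_je^{iY}=i\int_0^1e^{i\tau Y}(\ad_jY)e^{i(1-\tau)Y}d\tau,\qquad
\nabla_ae^{iY}=-i\int_0^1(\ad_{\ell(e_a)}e^{i\tau Y})e^{i(1-\tau)Y}d\tau .
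\]
By \eqref{eq:unit}, $\ad_jY$ is $(L-1)$-regular with charge zero. The exponentials are unitary, hence $0$-regular. Suppose they are all $(r-1)$-regular, where $r\le L$. By (a), the first formula shows that $\ad_je^{iY}$ is $(r-1)$-regular with charge $\ell$. This also applies with $\tau\ell$ in place of $\ell$, uniformly for $\tau\in[0,1]$. The second formula then shows that $\nabla_ae^{iY}$ is $(r-1)$-regular with charge $\ell$. Hence $e^{iY}$ is $r$-regular.
\end{proof}

\begin{lemma}[Regularity of the moment function]\label{lem:kernel}
The family
\[
a(\xi)=e^{-i\xi\cdot X}\Psi_n(e^{i\xi\cdot x}),\qquad\xi\in\R^d,
\]
is $L$-regular with charge zero.
\end{lemma}

\begin{proof}
For $p\in\R$ define an $\ell^2(\Z)$-valued function by
\[
g_p(\zeta)=\bigl(e^{ip(k/n-\zeta)}\psi(n\zeta-k)\bigr)_{k\in\Z}.
\]
By Lemma~\ref{lem:phi}, it is holomorphic near the strip $|\operatorname{Im}\zeta|\le c$, where $c=\pi\theta/4<1$. In that strip, with $t=n\operatorname{Re}\zeta$,
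\begin{equation}\label{eq:gp}
\norm{\partial_p^rg_p(\zeta)}^2\le2e^{2|p|}\sum_k\Bigl(1+\frac{|k-t|}n\Bigr)^{2r}\phi(t-k)\le C_re^{2|p|}.
\end{equation}
The last step uses \eqref{eq:expmom} and $1/n\le b$.

We claim that $W_j(p)=g_p(X_j):\Ha\to\ell^2(\Z)\otimes\Ha$ is $L$-regular with charge zero. Derivatives in $p$ act only on $g_p$. It is therefore enough to bound iterated commutators of $g(X_j)$, where $g$ is holomorphic near the strip and $\norm g\le M$ on it. The spectral theorem gives $\norm{g(X_j)}\le M$.

Put $U(\zeta)=(\zeta-X_j)^{-1}$, so that $\ad_lU=U(\ad_lX_j)U$. A commutator of $U$ of order between $1$ and $L$ is a sum of boundedly many products
\[
UB_1U\cdots B_qU,\qquad1\le q\le L,\quad\norm{B_1},\dots,\norm{B_q}\le\theta .
\]
Insert such a product into Cauchy's formula $g(X_j)=\frac1{2\pi i}\oint g(\zeta)\otimes U(\zeta)\,d\zeta$. The product is $O(|\zeta|^{-2})$, so the contour can be opened into the two lines $\operatorname{Im}\zeta=\pm c$. On these lines $\norm U\le1/c$, and the spectral theorem gives
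\[
\int_{\operatorname{Im}\zeta=\pm c}\norm{U(\zeta)u}^2|d\zeta|=\frac{2\pi}c\norm u^2 .
\]
The same identity holds for $I\otimes U(\zeta)^*$. Pair the contour integral with two unit vectors, and apply Cauchy--Schwarz to the two outer resolvents. The resulting bound is
\[
\frac1{2\pi}\,M\theta^qc^{-(q-1)}\,\frac{2\pi}c=M(4/\pi)^q .
\]
Together with \eqref{eq:gp}, this proves the claim.

Now let $V(\xi)u=(e^{i\xi\cdot k/n}S_ku)_{k\in\Z^d}$. With identities on the lattice factors understood,
\[
V(\xi)=W_d(\xi_d)e^{i\xi_dX_d}\cdots W_1(\xi_1)e^{i\xi_1X_1}.
\]
By Lemma~\ref{lem:rules}, $V$ is $L$-regular with charge $\xi$. The constant family $V(0)^*$ is $L$-regular with charge zero, because $\ad_j(T^*)=-(\ad_jT)^*$. Since $a(\xi)=e^{-i\xi\cdot X}V(0)^*V(\xi)$, Lemma~\ref{lem:rules} finishes the proof.
\end{proof}

For a smooth family $t:\R^d\to\cB(\Ha)$, define
\[
\mathcal T_t(G)=\int G(y)\otimes\kappa^t(y)\,dy,\qquad
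\kappa^t(y)=\frac1{(2\pi)^d}\int\chi(\xi)t(\xi)e^{-i\xi\cdot y}\,d\xi .
\]

\begin{lemma}[Calder\'on--Vaillancourt bound]\label{lem:cv}
If $t$ is $(d+1)$-regular with charge $\xi$, then $\norm{\mathcal T_t(G)}\le C\norm G_\infty$ for all bounded continuous $G:\R^d\to\cB(\cK)$. The constant depends only on $d$, $L$ and the regularity bounds of $t$.
\end{lemma}

\begin{proof}
Fix $\omega\in C_c^\infty((-1,1)^d)$ with $\int\omega=1$, and put
\[
h(p,q)=\omega(p)\chi(q-p)\,e^{ip\cdot X}t(q-p)e^{-iq\cdot X}.
\]
The charges add up to $p+(q-p)-q=0$. By Lemma~\ref{lem:rules}, the ordinary derivatives of $h$ up to order $d+1$ are bounded. Expand $h$ in a Fourier series in $p\in[-\pi,\pi]^d$:
\[
h(p,q)=\sum_{l\in\Z^d}e^{-il\cdot p}h_l(q),\qquad\norm{h_l(q)}\le C(1+|l|)^{-d-1}.
\]
Each $h_l$ is supported in $[-2,2]^d$. Substituting $\xi=q-p$ gives
\[
\kappa^t(y)=\frac1{(2\pi)^d}\int_{[-1,1]^d}\int e^{-ip\cdot(X-y)}h(p,q)e^{iq\cdot(X-y)}\,dq\,dp=\sum_lP_l(y)^*Q_l(y),
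\]
where
\[
P_l(y)=(2\pi)^{-d/2}\!\int_{[-1,1]^d}\!e^{il\cdot p}e^{ip\cdot(X-y)}dp,\qquad
Q_l(y)=(2\pi)^{-d/2}\!\int h_l(q)e^{iq\cdot(X-y)}dq .
\]
Let $u,v\in\cK\otimes\Ha$ be unit vectors. Plancherel's identity for functions with values in a Hilbert space yields
\[
\int\norm{(I\otimes P_l(y))v}^2dy=2^d,\qquad
\int\norm{(I\otimes Q_l(y))u}^2dy\le C(1+|l|)^{-2d-2}.
\]
The operator $G(y)\otimes I$ commutes with $I\otimes P_l(y)^*$. Cauchy--Schwarz therefore gives
\[
|\langle v,\mathcal T_t(G)u\rangle|\le C\norm G_\infty\sum_l(1+|l|)^{-d-1},
\]
and the series converges.
\end{proof}

\begin{theorem}[Non-commutative Voronovskaya theorem]\label{thm:main}
Let $X$ be any $d$-tuple of bounded self-adjoint operators, and let $n,\lambda>0$. Let $m\ge0$, $0<\gamma\le1$, $L=m+d+2$ and $\eps\ge\eps_L$. Then
\begin{equation}\label{eq:mombound}
\norm{M_\alpha}\le C\eps^{|\alpha|}\quad(|\alpha|\le L),\qquad\norm{G_\eps(X)}\le C\norm G_\infty .
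\end{equation}
Every $F\in\cC^{m,\gamma}(\R^d;\cB(\cK))$ satisfies
\begin{equation}\label{eq:main}
\Psi_n(F)=\sum_{|\alpha|\le m}\frac1{\alpha!}(\partial^\alpha F)_\eps(X)\,(I\otimes M_\alpha)+R_{m,n}(F),
\end{equation}
with
\begin{equation}\label{eq:rem}
\norm{R_{m,n}(F)}\le C\,[F]_{m,\gamma}\,\eps^{m+\gamma}.
\end{equation}
The constant $C$ depends only on $d$ and $m$.
\end{theorem}

\begin{proof}
Replace $X$, $n$, $F$ by $X/\eps$, $n\eps$, $F(\eps\,\cdot)$. This leaves $Z_k$ and all terms of \eqref{eq:main} unchanged. It multiplies $M_\alpha$ by $\eps^{-|\alpha|}$, $\delta_r$ by $\eps^{-r-1}$, and $[F]_{m,\gamma}$ by $\eps^{s}$. So we may assume $\eps=1$, and then \eqref{eq:unit} holds.

By \eqref{eq:gen}, $\partial^\alpha a(0)=i^{|\alpha|}M_\alpha$. Lemma~\ref{lem:kernel} thus gives the first bound in \eqref{eq:mombound}. The second is Lemma~\ref{lem:cv} with $t(\xi)=e^{i\xi\cdot X}$.

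\emph{High frequencies.} Put $\eta(y)=(2\pi)^{-d}\int\chi(\xi)e^{i\xi\cdot y}d\xi$. This Schwartz function has integral one, and all its moments of positive order vanish. By \eqref{eq:taylor} and \eqref{eq:contr},
\begin{equation}\label{eq:high}
\norm{\Psi_n(F-\eta*F)}\le\norm{F-\eta*F}_\infty\le C[F]_{m,\gamma}.
\end{equation}

\emph{Low frequencies.} Inserting the Fourier integral for $\eta(k/n-y)$ into \eqref{eq:qnno} gives
\[
\Psi_n(\eta*F)=\mathcal T_t(F),\qquad t(\xi)=\Psi_n(e^{i\xi\cdot x})=e^{i\xi\cdot X}a(\xi).
\]
Taylor's formula for $a$ at the origin reads
\[
a(\xi)=\sum_{|\alpha|\le m}\frac{(i\xi)^\alpha}{\alpha!}M_\alpha+\sum_{|\alpha|=m+1}(i\xi)^\alpha r_\alpha(\xi),
\]
where
\[
r_\alpha(\xi)=\frac{m+1}{i^{m+1}\alpha!}\int_0^1(1-\tau)^m(\partial^\alpha a)(\tau\xi)\,d\tau .
\]
Since $L-(m+1)=d+1$, each $r_\alpha$ is $(d+1)$-regular with charge zero. Hence $t_\alpha(\xi)=e^{i\xi\cdot X}r_\alpha(\xi)$ is $(d+1)$-regular with charge $\xi$.

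Multiplying a symbol $t$ by $(i\xi)^\alpha$ applies $(-\partial_y)^\alpha$ to its kernel $\kappa^t$. We can therefore integrate by parts. For $|\alpha|\le m$ this produces the terms in \eqref{eq:main}.

For $|\alpha|=m+1$, put $\tilde\eta(y)=2^d\eta(2y)$. Its Fourier transform $\chi(\xi/2)$ equals $1$ on the support of $\chi$, so replacing $F$ by $\tilde\eta*F$ does not change $\mathcal T_t(F)$ for any $t$. We make this replacement before integrating by parts, and obtain
\begin{equation}\label{eq:exact}
R_{m,n}(F)=\Psi_n(F-\eta*F)+\sum_{|\alpha|=m+1}\mathcal T_{t_\alpha}\bigl(\partial^\alpha(\tilde\eta*F)\bigr).
\end{equation}
Write $\alpha=\beta+e_j$ with $|\beta|=m$. As $\int\partial_j\tilde\eta=0$,
\[
\norm{\partial^\alpha(\tilde\eta*F)(x)}
=\Bigl\lVert\int\partial_j\tilde\eta(y)\bigl(\partial^\beta F(x-y)-\partial^\beta F(x)\bigr)dy\Bigr\rVert\le C[F]_{m,\gamma}.
\]
Lemma~\ref{lem:cv} now bounds the sum in \eqref{eq:exact}, and \eqref{eq:high} bounds the first term. This proves \eqref{eq:rem}.
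\end{proof}

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item[(a)] \emph{Channels.} Let $F$ take values in the linear maps between two matrix algebras. For $B\in\cB(\Ha)$, read $F(y)\otimes B$ as the map $S\otimes T\mapsto\tr(BT)\,F(y)(S)$. Then $\Psi_n(F)$ is a channel whenever all $F(k/n)$ are channels, and \eqref{eq:rem} holds with diamond norms on both sides.
\item[(b)] \emph{Commuting operators.} Let the $X_j$ commute and let $\lambda\ge1$, for instance $\lambda=\log n$ with $n\ge3$. Then \eqref{eq:main} holds with the usual joint functional calculus and with remainder at most $C[F]_{m,\gamma}n^{-(m+\gamma)}$. The moments are
\[
M_\alpha=n^{-|\alpha|}\prod_j\mu_{\alpha_j}(nX_j),\qquad\mu_r(t)=\sum_{k\in\Z}(k-t)^r\phi(t-k).
\]
\item[(c)] \emph{The Weyl calculus without cutoff.} Let $F=\int e^{i\xi\cdot x}d\mu(\xi)$, where $\mu$ has finite variation $|\mu|$ and $B_s=\int|\xi|^sd|\mu|<\infty$. Then \eqref{eq:main} holds with $(\partial^\alpha F)(X)=\int(i\xi)^\alpha d\mu(\xi)\otimes e^{i\xi\cdot X}$ and with remainder at most $CB_s\eps^s$.
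\item[(d)] \emph{Arbitrary almost commuting operators.} If $\norm{X_j}\le1$ and $0<\delta_1\le1$, then $\lambda=1$ and $n=\delta_1^{-1/(L+1)}$ give $\eps_L\le2\delta_1^{1/(L+1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The first claim holds because the $Z_k$ are positive and sum to $I$. The diamond norm of a map $\Lambda$ is the supremum of $\norm{(\Lambda^\dagger\otimes\mathrm{id})(O)}$ over reference systems and contractions $O$, where $\dagger$ is the adjoint for the trace pairing. Apply the theorem to $y\mapsto(F(y)^\dagger\otimes\mathrm{id})(O)$. The H\"older seminorm of this map is at most the diamond H\"older seminorm of $F$.

(b) Take $\eps=\eps_L=1/n$. We have $G_\eps(X)=(\eta_\eps*G)(X)$ with $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. By \eqref{eq:taylor}, $\norm{\eta_\eps*\partial^\alpha F-\partial^\alpha F}_\infty\le C[F]_{m,\gamma}\eps^{s-|\alpha|}$. Combine this with \eqref{eq:mombound}. The formula for $M_\alpha$ follows from the product form of $Z_k$.

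(c) We have $[F]_{m,\gamma}\le2B_s$. The cutoff affects only $|\xi|\ge1/(2\eps)$, so it changes $(\partial^\alpha F)(X)$ by at most $(2\eps)^{s-|\alpha|}B_s$. Use \eqref{eq:mombound} again.

(d) Insert $\delta_r\le2^{r-1}\delta_1$ into \eqref{eq:eps}.
\end{proof}

We now compute the commutator terms. The functions $\mu_r$ are periodic, so the moments oscillate with the position of the lattice. To separate the two effects, we average over the shifted lattices $(\Z^d+\tau)/n$, with $\tau$ uniform in $[0,1]^d$. The result is
\[
\overline\Psi_n(F)=n^d\int F(y)\otimes S(y)^*S(y)\,dy,\qquad
S(y)=\psi(nX_d-ny_d)\cdots\psi(nX_1-ny_1).
\]
A shift replaces $X$ by $X-\tau/n$ and $F$ by $F(\cdot+\tau/n)$. This changes neither $\delta_r$ nor $F_\eps(X)$. Thus Theorem~\ref{thm:main} holds for $\overline\Psi_n$, with averaged moments $\overline M_\alpha$ and generating function $\overline A(z)=e^{-z\cdot X}\overline\Psi_n(e^{z\cdot x})$.

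The variance and the Fisher information of $\phi$ are
\[
v_\lambda=\int t^2\phi=\frac13+\frac{\pi^2}{12\lambda^2},\qquad
J_\lambda=\int\frac{(\phi')^2}\phi=\lambda\coth2\lambda-\frac{2\lambda^2}{\sinh^22\lambda}.
\]
The first formula holds because $\phi$ is the convolution of the uniform density on $[-1,1]$ with $\frac\lambda2\sech^2\lambda t$. For the second, write $J_\lambda=-\int\phi\,(\log\phi)''=2\lambda^2\int\phi(t)\sech^2\lambda(t+1)\,dt$ and substitute $u=\tanh\lambda(t+1)$.

\begin{theorem}[Commutator terms]\label{thm:vor}
Fix $\lambda,\nu>0$ and let $0<\hbar\le\min\{1,\nu^2\lambda^2\}$. Assume
\begin{equation}\label{eq:semi}
\norm{X_j}\le1,\qquad\delta_r\le\hbar^r\quad(1\le r\le d+6).
\end{equation}
Put $n=\nu/\sqrt\hbar$ and $\eps=K\sqrt\hbar$, where $K=\max\{1,\nu^{-1},(\nu\lambda)^{-1},\nu\lambda\}$. Define
\begin{align*}
b_j&=-\frac{\nu^2J_\lambda}{8\hbar^2}\sum_{r<j}[X_r,[X_r,X_j]],\\
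a_{jl}&=\frac{v_\lambda}{\nu^2}\,\delta_{jl}I+\frac{\nu^2J_\lambda}4\sum_{r<\min\{j,l\}}\Omega_{rj}\Omega_{rl},
\qquad\Omega_{rj}=\frac{[X_r,X_j]}{i\hbar}.
\end{align*}
Then, for $m\in\{2,3\}$ and $\norm F_{m,\gamma}<\infty$,
\begin{equation}\label{eq:vor}
\overline\Psi_n(F)=F_\eps(X)+\hbar\Bigl(\sum_j(\partial_jF)_\eps(X)\,b_j+\frac12\sum_{j,l}(\partial_j\partial_lF)_\eps(X)\,a_{jl}\Bigr)+\mathcal E ,
\end{equation}
where $\norm{\mathcal E}\le C\norm F_{m,\gamma}\hbar^{(m+\gamma)/2}$ and $C$ depends only on $d,\lambda,\nu$.
\end{theorem}

\begin{proof}
For $r\le d+6$ we have $n\lambda\delta_r\le K\hbar^{r-1/2}\le\eps^r$. Hence $\eps\ge\eps_{d+6}$, and Theorem~\ref{thm:main} applies. We shall prove that
\begin{equation}\label{eq:Abar}
\overline A(z)=I+\hbar\Bigl(\sum_jz_jb_j+\frac12\sum_{j,l}z_jz_la_{jl}\Bigr)+O(\hbar^2)
\end{equation}
uniformly on the complex polydisc $\max_j|z_j|\le1$. Cauchy's estimates then determine $\overline M_\alpha$ for $|\alpha|\le3$ up to $O(\hbar^2)$. Inserting these moments into \eqref{eq:main} and using \eqref{eq:mombound} gives \eqref{eq:vor}.

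\emph{One factor.} We have $\overline\Psi_n(e^{z\cdot x})=T_1T_2\cdots T_d(I)$, where
\[
T_j(B)=n\int e^{z_jy}\psi(nX_j-ny)B\,\psi(nX_j-ny)\,dy .
\]
Put $f(t)=e^{z_jt/(2n)}\psi(t)$. Since $n\ge1/\lambda$, and $\psi$ and its derivatives are $O(e^{-\lambda|t|})$, these functions form a bounded set of Schwartz functions. Let $\hat f$ be the unitary Fourier transform and $w(p)=\hat f(p)\hat f(-p)$. Fourier inversion gives
\[
T_j(B)=e^{z_jX_j/2}\Bigl(\int w(p)\,e^{ipnX_j}Be^{-ipnX_j}\,dp\Bigr)e^{z_jX_j/2}.
\]
In particular $\norm{T_j(B)}\le C\norm B$. The function $w$ is even, $\int p^4|w|\le C$, and
\[
\int w=\int f^2=1+\frac{v_\lambda z_j^2}{2n^2}+O(n^{-4}),\qquad
\int p^2w=\int(f')^2=\frac{J_\lambda}4+O(n^{-2}).
\]
Here we used that both integrals are even holomorphic functions of $z_j/n$. Expand the unitary conjugation to third order in $p$, with remainder at most $p^4n^4\lVert\ad_j^4B\rVert/24$. If $\norm{\ad_j^rB}\le C\hbar^r$ for $0\le r\le4$, we obtain
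\begin{equation}\label{eq:step}
T_j(B)=e^{z_jX_j/2}\Bigl(B+\frac{v_\lambda z_j^2}{2n^2}B-\frac{n^2J_\lambda}8\ad_j^2B\Bigr)e^{z_jX_j/2}+O(\hbar^2).
\end{equation}

\emph{Iteration.} Put $Y_j=\sum_{l\ge j}z_lX_l$, $H_{d+1}=0$ and
\[
H_j=H_{j+1}+\frac{v_\lambda z_j^2}{2\nu^2}I-\frac{\nu^2J_\lambda}{8\hbar^2}\bigl(\ad_j^2Y_{j+1}+(\ad_jY_{j+1})^2\bigr).
\]
By \eqref{eq:semi} and the Leibniz rule, every $r$-fold commutator of $H_j$ with members of $X$ is $O(\hbar^r)$, for $0\le r\le4$. We prove by downward induction on $j$ that
\begin{equation}\label{eq:ind}
T_j\cdots T_d(I)=e^{Y_j}(I+\hbar H_j)+O(\hbar^2).
\end{equation}
The case $j=d+1$ is trivial. Assume the case $j+1$. As $T_j$ is bounded, it suffices to apply $T_j$ to $B=e^{Y_{j+1}}(I+\hbar H_{j+1})$. By Duhamel's formula this $B$ meets the hypothesis of \eqref{eq:step}. Applying that formula twice and moving all exponentials to the left gives
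\[
\ad_j^2B=e^{Y_{j+1}}\bigl(\ad_j^2Y_{j+1}+(\ad_jY_{j+1})^2\bigr)+O(\hbar^3).
\]
Each move introduces one more commutator, hence one more factor $\hbar$. The bracket in \eqref{eq:step} is therefore $e^{Y_{j+1}}(I+\hbar H_j)+O(\hbar^2)$. Commuting $\hbar H_j$ past $e^{z_jX_j/2}$ costs $O(\hbar^2)$.

It remains to note that $e^{P/2}e^Qe^{P/2}=e^{P+Q}+O(\hbar^2)$ for $P=z_jX_j$ and $Q=Y_{j+1}$. This is the usual bound for symmetric splitting. Indeed, $E(\tau)=e^{\tau P/2}e^{\tau Q}e^{\tau P/2}$ satisfies
\[
E'E^{-1}=\tfrac12P+e^{\tau\ad_P/2}\bigl(Q+\tfrac12e^{\tau\ad_Q}P\bigr).
\]
The terms linear in $\tau$ cancel. Thus $E'E^{-1}-(P+Q)$ is bounded on $[0,1]$ by a constant times $\norm{[P,[P,Q]]}+\norm{[Q,[P,Q]]}=O(\hbar^2)$. This proves \eqref{eq:ind}, and its case $j=1$ is \eqref{eq:Abar}.
\end{proof}

\section{Analytic tests}

\subsection{Sharpness and saturation}

The exponent in \eqref{eq:rem} cannot be raised. Take any tuple with $\eps\le K/n$ and let $F(x)=\cos(2\pi nx_1)$. Then $\Psi_n(F)=I$. The frequency $2\pi n$ lies beyond the cutoff, so every $(\partial^\alpha F)_\eps(X)$ vanishes. Since $[F]_{m,\gamma}\le2(2\pi n)^s$,
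\[
\norm{R_{m,n}(F)}=1\ge\tfrac12(2\pi K)^{-s}\,[F]_{m,\gamma}\,\eps^s .
\]
This covers commuting tuples with $\lambda\ge1$, and tuples satisfying \eqref{eq:semi} with $n=\nu/\sqrt\hbar$ and $m\le4$. For larger $m$ it applies as soon as $\delta_r\le\hbar^r$ for all $r\le m+d+2$.

By \eqref{eq:Abar}, $\overline\Psi_n$ reproduces the test functions $x_j$ and $x_j^2$ with error $O(\hbar)$. When $\delta_1$ is comparable to $\hbar$, no positive kernel has a better order. The argument is that of \cite{Jan}, with a bias allowed.

\begin{proposition}[Saturation]\label{prop:sat}
Let $\norm{X_j}\le1$. Let $\Pi$ be a normalized positive operator-valued measure on $\R^d$ with bounded second moments, and write $\Pi(f)=\int f\,d\Pi$. Then
\[
\Delta:=\max_j\max\bigl\{\norm{\Pi(x_j)-X_j},\ \lVert\Pi(x_j^2)-X_j^2\rVert\bigr\}\ge\delta_1/14 .
\]
\end{proposition}

\begin{proof}
Since $\delta_1\le2$, we may assume $\Delta\le1$. Put $Y_j=\Pi(x_j)$ and $N_j=\Pi(x_j^2)-Y_j^2$, so that $\norm{N_j}\le4\Delta$. The Schwarz inequality $\Pi(|f|^2)\ge\Pi(f)^*\Pi(f)$ for $f=x_j\pm ix_l$ gives $\pm i[Y_j,Y_l]\le N_j+N_l$. Hence $\norm{[Y_j,Y_l]}\le8\Delta$. Replacing $Y$ by $X$ changes the commutator by at most $2(2\Delta+\Delta^2)\le6\Delta$.
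\end{proof}

\subsection{The operator on the simplex}\label{sec:simplex}

Here $d=\dim\cH$ and $n$ is a positive integer. Let $\rho=\sum_jp_j|e_j\rangle\langle e_j|$ be a state in diagonal form, and put
\[
K_n=\{k\in\mathbb N_0^d:|k|=n\},\qquad\rho_{n,k}=\sum_j\frac{k_j}n|e_j\rangle\langle e_j| .
\]
The operator in \cite{SA} is $\sum_{k\in K_n}\Phi(\rho_{n,k})\otimes\prod_j\phi(nX_j-k_j)$, with commuting $X_j$ and $\lambda=\log n$. For $m=1$ all correction terms in \cite[Theorem 3.6]{SA} vanish, so that theorem asserts an error $O(n^{-1-\gamma}(\log n)^{3/2})$.

This cannot hold. Bounding the last factor by $1/2$ and summing freely over $k_1,\dots,k_{d-1}$ gives
\[
\sum_{k\in K_n}\prod_j\phi(nX_j-k_j)\le\tfrac12I .
\]
So at least half of the trace is lost, for every channel and every $n$. The natural repair is to take $X_j=p_j$ and to normalize:
\[
\widetilde\Psi_n(\Phi)(\rho)=\sum_{k\in K_n}w_k\Phi(\rho_{n,k}),\qquad
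w_k=\frac{\prod_j\phi(np_j-k_j)}{\sum_{l\in K_n}\prod_j\phi(np_j-l_j)} .
\]

The asserted expansion still fails. Take $d=2$, $p=(1/4,3/4)$, $\lambda=\log n$ and $n\equiv1\pmod4$. The weights are proportional to $\phi(n/4-k_1)^2$. As $n\to\infty$, the two nodes with $k_1-n/4\in\{-1/4,3/4\}$ each receive weight tending to $1/2$. The other nodes contribute $o(1)$ to the mass and to the first moment, by the tail bound in the proof of Lemma~\ref{lem:phi}. Therefore
\[
n\,\lVert\widetilde\Psi_n(\mathrm{id})(\rho)-\rho\rVert_1\longrightarrow\tfrac12 .
\]
The missing term is the first discrete moment, which need not vanish although $\phi$ is even. The correct statement is elementary, and follows the discrete moment method of \cite{CoVi}.

\begin{proposition}\label{prop:simplex}
Let $\lambda\ge1$, $\Phi\in\cC^{m,\gamma}(\cD(\cH);E)$ and $h_k=n(\rho_{n,k}-\rho)$. For every $n\ge1$ and every state $\rho$, of any rank,
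\[
\Bigl\lVert\widetilde\Psi_n(\Phi)(\rho)-\sum_{j=0}^m\frac1{j!\,n^j}\sum_{k\in K_n}w_kD^j\Phi(\rho)[h_k^{\otimes j}]\Bigr\rVert
\le\frac{\Gamma(\gamma+1)(s+4d)^s}{\Gamma(s+1)}\,\frac{[\Phi]_{m,\gamma}}{n^{s}} .
\]
The order $n^{-s}$ cannot be improved.
\end{proposition}

\begin{proof}
Rounding the numbers $np_j$ up or down gives some $l\in K_n$ with $|l_j-np_j|\le1$ for all $j$. The denominator of $w_k$ is thus at least $\phi(1)^d\ge(\frac14\tanh2)^d$. As $\norm{h_k}_1=|k-np|$, Lemma~\ref{lem:phi} gives
\[
\sum_kw_ke^{\norm{h_k}_1}\le(48/\tanh2)^d\le e^{4d}.
\]
The function $t\mapsto(s+\log t)^s$ is concave on $[1,\infty)$. Jensen's inequality therefore gives $\sum_kw_k\norm{h_k}_1^s\le(s+4d)^s$. Now average \eqref{eq:taylor}, which holds on the whole convex set $\cD(\cH)$.

For sharpness, take $d$, $p$, $n$ as in the example above and $\Phi(\sigma)=|\sigma_{11}-1/4|^s$. Its derivatives up to order $m$ vanish at $\rho$, while $\Phi(\rho_{n,k})\ge(4n)^{-s}$ for all $k$.
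\end{proof}

\subsection{Many copies of a state}

Let $\cH=\mathbb C^q$ and $d=q^2-1$. Choose a basis $\sigma_1,\dots,\sigma_d$ of the traceless Hermitian matrices with $\norm{\sigma_j}\le1/2$. A state $\rho$ has coordinates $x_j=\tr\rho\sigma_j$. On $\Ha=\cH^{\otimes N}$ put
\[
X_j=\frac1N\sum_{u=1}^N\sigma_j^{(u)} .
\]
Operators on different copies commute, so \eqref{eq:semi} holds with $\hbar=1/N$. For $n=\nu\sqrt N$ define
\[
\mathcal B_NF(\rho)=n^d\int F(y)\tr\bigl(\rho^{\otimes N}S(y)^*S(y)\bigr)\,dy .
\]
If $F$ takes values in states, this is the output of a quantum channel applied to $\rho^{\otimes N}$. The channel does not depend on $\rho$ or on its eigenbasis. Weak measurements of such collective observables are studied in \cite{BRFG}.

\begin{corollary}\label{cor:copies}
Let $F:\R^d\to E$ satisfy $\norm F_{2,\gamma}<\infty$, and let $N\ge(\nu\lambda)^{-2}$. Uniformly over all states $\rho$,
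\[
\mathcal B_NF(\rho)=F(x)+\frac1N\Bigl(\sum_j\beta_j\partial_jF(x)+\frac12\sum_{j,l}c_{jl}\partial_j\partial_lF(x)\Bigr)+O\bigl(\norm F_{2,\gamma}N^{-1-\gamma/2}\bigr).
\]
Here, with $\omega_{rj}=-i\tr\rho[\sigma_r,\sigma_j]$,
\begin{align*}
\beta_j&=-\frac{\nu^2J_\lambda}8\sum_{r<j}\tr\rho[\sigma_r,[\sigma_r,\sigma_j]],\\
c_{jl}&=\operatorname{Re}\tr(\rho\sigma_j\sigma_l)-x_jx_l+\frac{v_\lambda}{\nu^2}\delta_{jl}+\frac{\nu^2J_\lambda}4\sum_{r<\min\{j,l\}}\omega_{rj}\omega_{rl}.
\end{align*}
\end{corollary}

\begin{proof}
Write $\langle B\rangle=\tr\rho^{\otimes N}B$, and let $y$ be random with density $n^d\langle S(y)^*S(y)\rangle$. Fix a real $z$ with $|z|\le1$. Put $Y=z\cdot(X-x)$, and let $A_j$ be the part of degree $j$ in $\overline A(z)$. Comparing degrees in $\mathbb E\,e^{z\cdot(y-x)}=\langle e^Y\overline A(z)\rangle$ gives
\begin{equation}\label{eq:copies}
\frac1{r!}\,\mathbb E\bigl(z\cdot(y-x)\bigr)^r=\sum_{j=0}^r\frac{\langle Y^{r-j}A_j\rangle}{(r-j)!}.
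\end{equation}
In the state $\rho^{\otimes N}$, the operator $Y$ is a mean of $N$ independent bounded centered variables. Hence $\langle Y^{2r}\rangle=O(N^{-r})$. By \eqref{eq:mombound}, $\norm{A_j}=O(N^{-j/2})$ for $j\le4$. Cauchy--Schwarz in \eqref{eq:copies} gives $\mathbb E|y-x|^4=O(N^{-2})$, and so $\mathbb E|y-x|^{2+\gamma}=O(N^{-1-\gamma/2})$.

By \eqref{eq:Abar}, $\norm{A_1}=O(1/N)$ and $\langle A_1\rangle=\beta\cdot z/N+O(N^{-2})$. Thus $\langle YA_1\rangle=O(N^{-3/2})$. Each $\Omega_{rj}$ is an average of one-copy observables, so $\langle\Omega_{rj}\Omega_{rl}\rangle=\omega_{rj}\omega_{rl}+O(1/N)$. Finally, $N\langle Y^2\rangle$ is the variance of $z\cdot\sigma$ in $\rho$. The cases $r=1,2$ of \eqref{eq:copies} now give
\[
\mathbb E(y_j-x_j)=\frac{\beta_j}N+O(N^{-2}),\qquad
\mathbb E(y_j-x_j)(y_l-x_l)=\frac{c_{jl}}N+O(N^{-3/2}).
\]
Averaging \eqref{eq:taylor} completes the proof.
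\end{proof}

\section{Results}

Theorem~\ref{thm:main} expands the QNNO to any order, for any bounded self-adjoint tuple. Its constant is independent of both Hilbert spaces, and this is what gives the diamond norm estimate. For commuting operators the remainder has order $n^{-(m+\gamma)}$, without a logarithm. Proposition~\ref{prop:simplex} gives the same order on the simplex, with an explicit constant and for states of every rank. No fractional derivative terms are needed in either expansion.

Theorem~\ref{thm:vor} splits the leading error into three parts. The Laplacian comes from the width of the kernel. The squared commutators describe the noise that earlier factors add to later ones, and the double commutators describe the bias that they cause. The first part scales as $\nu^{-2}$ and the others as $\nu^2$, which explains the choice $n\asymp\hbar^{-1/2}$. Proposition~\ref{prop:sat} shows that the resulting order is optimal among positive kernels when $\delta_1\asymp\hbar$.

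\section{Limitations}

The scale $\eps_L$ involves commutators up to order $m+d+2$. If only the first commutators are known to be small, Corollary~\ref{cor:cases}(d) gives a power rate that we do not claim is optimal. We have not computed the constant in Theorem~\ref{thm:main}.

For general H\"older targets the expansion uses the Weyl calculus with a cutoff. Corollary~\ref{cor:cases} removes the cutoff only for commuting tuples, or under a Fourier moment condition. The closed formula \eqref{eq:vor} concerns the averaged operator. On a single lattice, Theorem~\ref{thm:main} applies, but its moments also contain periodic terms.

Outside Section~\ref{sec:simplex}, targets are defined on all of $\R^d$. A target given only on the state space must first be extended. The network is guaranteed to be a channel when that extension takes values in states or channels.

\section{Future work}

It would be useful to know the best rate when only $\delta_1$ is controlled, and how many commutators Theorem~\ref{thm:main} really needs. Other open directions are unbounded auxiliary operators, such as field quadratures, and the best constant in the saturation bound.

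\section{Conclusions}

Quantum neural network operators admit a Voronovskaya expansion of every order without any commutativity assumption. The remainder has order $\eps^{m+\gamma}$, where $\eps$ combines the width of the kernel with the disturbance measured by iterated commutators. In the semiclassical regime the leading coefficients are explicit, and the commutators set the saturation order.

\section*{Symbols and Nomenclature}

\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Description\\
\midrule
$\phi$, $\psi$ & Hyperbolic tangent density and its square root\\
$\Psi_n$, $\overline\Psi_n$, $\widetilde\Psi_n$ & Lattice, averaged and normalized simplex operators\\
$\delta_r$ & Largest norm of an $r$-fold commutator of the $X_j$\\
$\eps_L$ & Resolution scale \eqref{eq:eps}\\
$G_\eps(X)$ & Weyl calculus cut off at frequency $1/\eps$\\
$M_\alpha$, $A(z)$ & Central moments and their generating function\\
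$v_\lambda$, $J_\lambda$ & Variance and Fisher information of $\phi$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
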